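\documentclass[11pt,oneside]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\triv}[1]{\mathbb{S}^3_{#1}}

\title{Spherical splitting of arbitrary 3-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
By work of Petronio, Matveev, and Hog-Angeloni--Matveev, the splitting of a
$3$-orbifold along spherical $2$-suborbifolds is unique if the orbifold is locally
orientable and contains no incompressible spindle. We prove a unique splitting
theorem for all closed $3$-orbifolds. Mirrors, non-separating spherical
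$2$-suborbifolds, and bad $2$-suborbifolds of every kind are allowed. In this
generality the statement must be changed, because unrestricted splitting can lead
to different results. The spherical $2$-orbifolds to use are those avoiding certain
``heavy'' edges of the singular set. The pieces are then either irreducible or
``unbalanced doubles'' of handlebodies, a class that we describe explicitly.

\vspace{4pt}
\noindent MSC (2020): 57K30 (primary), 57R18, 57M60 (secondary).
\end{abstract}

\section*{Introduction}

The geometric study of a $3$-manifold begins by cutting it along spheres, and the
theorem of Kneser and Milnor~\cite{Kn,Mi} guarantees that the resulting pieces are
invariants of the manifold. The same first step is needed in Thurston's theory of
$3$-orbifolds~\cite{Th,BMP}, but there uniqueness is more delicate, and it has been
obtained only under additional assumptions.

Petronio~\cite{Pe} proved existence and uniqueness of the splitting for a closed
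$3$-orbifold $X$ under three hypotheses: $X$ is locally orientable, it has no bad
$2$-suborbifolds, and all its spherical $2$-suborbifolds separate.
Matveev~\cite[Theorem~6.3]{Ma1} and Hog-Angeloni and Matveev~\cite{HM} removed the
third hypothesis, allowed boundary, and weakened the second hypothesis to the absence
of incompressible spindles. Theirs is the strongest uniqueness theorem we know of.
Without local orientability, existence of a splitting in the absence of bad
$2$-suborbifolds is recorded in~\cite[Theorem~2.4]{Fa}, and prime decompositions are
studied in~\cite{FGGGH} when all singular points are cones on $\matR P^2$. For closed
orientable orbifolds with bad $2$-suborbifolds, Lehman and Rieck~\cite{LR} proved an
existence theorem: one reaches a good orbifold by repeatedly removing a piece from an
explicit list and capping the boundary.

In this paper we remove all three hypotheses. Besides the irreducible orbifolds, one
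new class of pieces is required. Take an orbifold handlebody $V$ which is a regular
neighbourhood of a graph $H$ made of singular edges. Let $V'$ be a handlebody obtained
from $V$ by strictly lowering the order of every edge of $H$. Then $V$ and $V'$ have
the same boundary, and we call $V\cup V'$ an \emph{unbalanced double} with
\emph{core} $H$. The simplest example is the product of a bad $2$-orbifold and a
circle. Precise definitions are in Section~\ref{statements:section}.

\begin{teo}\label{main:teo}
Let $X$ be any closed $3$-orbifold. For a finite system $\calS$ of disjoint two-sided
spherical $2$-suborbifolds, let $X_\calS$ be the result of cutting $X$ along $\calS$
and capping with discal $3$-orbifolds. Then $\calS$ can be chosen so that:
\begin{itemize}
\item[(1)] Each component of $X_\calS$ is either irreducible or an unbalanced double
whose core is disjoint from the caps.
\item[(2)] No proper subsystem of $\calS$ has property (1).
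\end{itemize}
For such a system, the diffeomorphism types of the components of $\calS$ and of
$X_\calS$, counted with multiplicity, are determined by $X$.
\end{teo}

If $X$ has no bad $2$-suborbifolds then all the pieces are irreducible, so we get in
particular the usual form of the splitting theorem for orbifolds with arbitrary local
groups. Some members of $\calS$ may be non-separating. This cannot be avoided, since
Matveev showed that the decomposition into prime summands, which uses separating
$2$-orbifolds only, is not unique~\cite{Ma2}.

A second version of the theorem tells how to find the pieces. A bad $2$-orbifold has a
unique singular point of largest order, its \emph{apex}. We call an edge of the singular
set \emph{heavy} if it contains the apex of some two-sided bad $2$-suborbifold, and we
call a $2$-suborbifold \emph{light} if it meets no heavy edge.

\begin{teo}\label{process:teo}
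Let $X$ be any compact $3$-orbifold. Start with $Y=X$. As long as $Y$ contains a light
two-sided spherical $2$-suborbifold which bounds no discal $3$-orbifold, choose one
arbitrarily, cut $Y$ along it, and cap. This process stops after finitely many steps.
Its result does not depend on the choices made, except for components of the form
$S^3/\Gamma$ with $\Gamma<O(3)$. If $X$ is closed, the result consists of the orbifold
$X_\calS$ of Theorem~\ref{main:teo} and finitely many components of this form.
\end{teo}

To explain the restriction to light $2$-suborbifolds, we list three features of the
known theory:
\begin{itemize}
\item[(a)] Two discs with a common boundary have the same order, so exchanging them
turns spherical $2$-orbifolds into spherical ones.
\item[(b)] Only finitely many non-trivial summands can be split off.
\item[(c)] The irreducible summands do not depend on where one cuts.
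\end{itemize}
Each of them fails when arbitrary bad $2$-suborbifolds are present:
\begin{itemize}
\item[($\neg$a)] A bad $2$-orbifold is exactly a union of two discs of different orders.
\item[($\neg$b)] An orbifold containing a teardrop can be a non-trivial connected
summand of itself (Example~\ref{infinite:exa}).
\item[($\neg$c)] A summand can be slid across a spindle, and it comes out with
different orders on its singular set (Example~\ref{nonunique:exa}).
\end{itemize}

Light discs do satisfy (a). The point that needs work is that lightness is defined by
bad $2$-suborbifolds, which may cross each other and the splitting system in a
complicated way. We show that each heavy edge has a dual bad $2$-suborbifold which
meets no other heavy edge, and that these duals can be taken pairwise disjoint
(Lemma~\ref{dual:lem}). The arguments involved also show that cutting along a light
system neither creates nor destroys heavy edges. The duals then serve as the doubled
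meridian discs of the unbalanced doubles. Local orientability plays no role in any of
this, because a two-sided curve on a spherical $2$-orbifold always bounds a disc.

Several ingredients are borrowed. Our efficient systems are modelled on those
of~\cite{Pe,Ma1}. Existence follows Kneser's normal surface method as used in those
papers. To compare two systems we use the surgery argument of Hatcher's proof of
Milnor's theorem~\cite{Ha}, and our count of the trivial pieces imitates the theory of
reduced graphs of groups~\cite{Fo,GL}. The idea of taking a neighbourhood of a bad
$2$-suborbifold together with the edge through its apex appears in~\cite{LR}.

\section{Light spheres and efficient splitting systems}\label{statements:section}

We fix here our terminology and reduce Theorem~\ref{main:teo} to three separate
statements. For general facts on orbifolds see~\cite{Th,BMP}, and~\cite[Section~2]{Fa}
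for the non-orientable case.

\paragraph{Local structure}
Orbifolds are smooth and possibly disconnected. An interior point of a $3$-orbifold $X$
has a neighbourhood modelled on $\matR^3/\Gamma$, where the local group $\Gamma$ is any
finite subgroup of $O(3)$. The point is a \emph{mirror point}, an \emph{edge point}, or
a \emph{vertex} if the fixed space of $\Gamma$ has dimension $2$, $1$, or $0$.
Mirrors are not regarded as boundary. An \emph{edge} is a connected component of the set
of edge points. Along an edge, $\Gamma$ is either a rotation group of order $p$ or a
reflection group of order $2p$, and $p\geqslant2$ is the \emph{order} of the edge.
We write $|X|$ for the underlying space.

\paragraph{Discs and surfaces}
A \emph{disc} is a quotient of $D^2$ by a finite subgroup of $O(2)$. It is either a cone
of angle $2\pi/p$, bounded by a circle, or a sector of angle $\pi/p$ with mirror sides,
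bounded by an interval with mirror ends. We call $p\geqslant1$ its \emph{order}, and we
say the disc is \emph{plain} if $p=1$. The discs are the compact connected $2$-orbifolds
with non-empty boundary and positive orbifold Euler characteristic $\chi$.

A closed connected $2$-orbifold with $\chi>0$ is either \emph{spherical}, that is,
$S^2/\Gamma$ with $\Gamma<O(3)$, or \emph{bad}, that is, not covered by a manifold. The
bad ones are the unions of two discs with the same boundary and orders $p>q\geqslant1$.
These are the teardrops $S^2(p)$, the spindles $S^2(p,q)$, and their quotients by a
reflection. The cone or corner point of order $p$ is the \emph{apex}, and we call $q$ the
\emph{lower order}.

A \emph{surface} in $X$ is a closed connected $2$-suborbifold $F$ of the interior of $X$
which is two-sided, meaning that it has a neighbourhood $F\times[-1,1]$. So $F$ misses
the vertices and crosses edges and mirrors transversely. (If a one-sided $2$-suborbifold
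is spherical or bad, then so is the surface bounding its tubular neighbourhood.)
A \emph{sphere} is a spherical surface. A \emph{system} is a finite, possibly empty, union
of disjoint spheres. We add the word ``ordinary'' when we mean manifolds.

Two surfaces can be made transverse by a small isotopy. Their intersection then misses
the edges, and it consists of circles and intervals with mirror ends, two-sided in both
surfaces. We call such two-sided $1$-suborbifolds \emph{curves}.

\begin{lemma}\label{curve:lem}
Let $F$ be spherical or bad. Every curve in $F$ bounds a disc in $F$, which can be chosen
not to contain the apex if $F$ is bad. In a non-empty finite family of disjoint curves,
some curve bounds such a disc containing no other curve of the family.
\end{lemma}

\begin{proof}
The space $|F|$ is $S^2$, $\matR P^2$, or $D^2$, so a curve separates $F$. A curve has
$\chi=0$, so one of its sides has $\chi>0$ and is a disc. If $F$ is bad, the side not
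containing the apex has at most one cone or corner point, and it is a disc. Finally, a
curve in the interior of a disc bounds a subdisc, so we can pass to an innermost one.
\end{proof}

\paragraph{Balls and capping}
A \emph{ball} is a discal $3$-orbifold $D^3/\Gamma$ with $\Gamma<O(3)$. The conjugacy
class of $\Gamma$ is the \emph{type} of the ball and of its boundary. Two spheres are
diffeomorphic if and only if they have the same type. The double $S^3/\Gamma$ of the ball
is denoted by $\triv\Gamma$ and called \emph{trivial}. All its local groups are subgroups
of $\Gamma$, and $\Gamma$ is one of them. We will use the following facts.
\begin{itemize}
\item[(B1)] A diffeomorphism between the boundaries of two balls extends to the
balls~\cite[Section~2.2]{DL}.
\item[(B2)] A smooth action of a finite group on $D^3$ is smoothly conjugate to an
orthogonal one. Indeed, the doubled action on $S^3$ is conjugate to an isometric
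one~\cite[Theorem~E]{DL}, and the restriction of such an action to an invariant smooth
$3$-ball is conjugate to an orthogonal one~\cite[Section~2.4]{DL}.
\item[(B3)] Finitely many surfaces can be moved off finitely many disjoint balls by an
ambient isotopy. To see this, choose in each ball $D^3/\Gamma$ a $\Gamma$-fixed point not
on the surfaces, and push radially away from it.
\end{itemize}
We round corners without mention. Note also that by (B2) an orbifold which is
homeomorphic to a ball, respecting local groups, is a ball.

A sphere is \emph{inessential} if it bounds a ball, and \emph{essential} otherwise. An
orbifold is \emph{irreducible} if it contains no bad surface and no essential sphere.
For a system $\calS\subset X$, we define $X_\calS$ by cutting along $\calS$ and attaching
a ball, called a \emph{cap}, to each new boundary component. This is well-defined by
(B1). We identify the complement of the caps with $X\setminus\calS$, and we call the
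components of $X_\calS$ the \emph{pieces}.

\paragraph{Unbalanced doubles}
A \emph{handlebody} is a connected orbifold $V$ obtained from finitely many balls $B_v$
by attaching finitely many handles $D_e\times[0,1]$. Here each $D_e$ is a disc, and the
discs $D_e\times\{0\}$ and $D_e\times\{1\}$ are glued to disjoint discs in the
$\partial B_v$'s.

Suppose that there is at least one handle and that each $D_e$ has order
$p(e)\geqslant2$. The \emph{core} $H$ of $V$ is the union of the singular axes of the
handles and the radii joining their ends to the centres of the balls. For each $e$ choose
a disc $D'_e$ with $\partial D'_e=\partial D_e$ and with order $q(e)$, where
$$1\leqslant q(e)<p(e).$$
Let $L_v$ be obtained from $\partial B_v$ by replacing each attaching disc
$D_e\times\{i\}$ with $D'_e\times\{i\}$. This raises $\chi$, so $L_v$ is spherical or
bad. We require that every $L_v$ be spherical. Filling the $L_v$'s with balls and
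attaching the handles $D'_e\times[0,1]$, we get a handlebody $V'$ with
$\partial V'=\partial V$. The closed orbifold $V\cup V'$ is an \emph{unbalanced double},
with core $H$.

\paragraph{Efficient splitting systems}
Recall that an edge of $X$ is \emph{heavy} if it contains the apex of a bad surface, and
that a subset of $X$ is \emph{light} if it meets no heavy edge. We call $X$
\emph{unsplittable} if all its light spheres are inessential. For an orbifold without bad
surfaces this just means irreducible. A system $\calS$ is \emph{complete} if it is light
and $X_\calS$ is unsplittable. It is \emph{efficient} if it is complete and no proper
subsystem is.

\begin{teo}\label{efficient:teo}
Every compact $3$-orbifold $X$ has an efficient system. If $\calS$ and $\calS'$ are
efficient, then $\calS\cong\calS'$ and $X_\calS\cong X_{\calS'}$ as abstract orbifolds.
\end{teo}

\begin{teo}\label{double:teo}
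A closed connected $3$-orbifold is unsplittable if and only if it is irreducible or an
unbalanced double. The core of an unbalanced double is the closure of the union of its
heavy edges.
\end{teo}

\begin{prop}\label{heavy:prop}
A system $\calS$ in a compact $3$-orbifold $X$ is light if and only if the caps are light
in $X_\calS$. In this case $X$ and $X_\calS$ have the same heavy edges, as subsets of
$X\setminus\calS$.
\end{prop}

By Theorem~\ref{double:teo} and Proposition~\ref{heavy:prop}, a system in a closed
orbifold has property (1) of Theorem~\ref{main:teo} if and only if it is complete. So
these three results imply Theorem~\ref{main:teo}.

\section{Comparison with the known cases}\label{comparison:section}

We show in this section that the new features of our statements are necessary, and we
explain how the earlier theorems fit in. Nothing here is used in the proofs.

\begin{example}\label{nonunique:exa}
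Let $K\subset S^3$ be a knot and let $p>q\geqslant1$. Cut $K$ at two points, and give the
two arcs the orders $p$ and $q$. Remove small neighbourhoods of the two points, and glue
the two resulting copies of $S^2(p,q)$ so as to get an orientable orbifold $X$. Sliding the
points along $K$ does not change $X$. For the trivial knot we get the unbalanced double
$Z=S^2(p,q)\times S^1$, whose core is the circle of order $p$.

Write $(S^3,K_r)$ for $S^3$ with singular set $K$ of order $r$. If we make the arc of order
$q$ very short, it is enclosed by a small sphere $\Sigma\cong S^2(p,p)$. If instead we make
the arc of order $p$ very short, it is enclosed by a small sphere $\Sigma'\cong S^2(q,q)$.
Hence
$$X_\Sigma\cong Z\sqcup(S^3,K_p),\qquad X_{\Sigma'}\cong Z\sqcup(S^3,K_q).$$
Let $K$ be prime and $q\geqslant2$. Then $(S^3,K_p)$ and $(S^3,K_q)$ are irreducible,
non-trivial, and distinct. So Theorem~\ref{main:teo} would be false without the condition
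on the cores, which excludes $\Sigma$.
\end{example}

\begin{example}\label{infinite:exa}
Take $q=1$ above. Then $(S^3,K_q)=S^3$, so $X\cong Z$, and $Z$ contains a sphere $\Sigma$
with $Z_\Sigma\cong Z\sqcup(S^3,K_p)$. So the process of Theorem~\ref{process:teo} need not
stop if the word ``light'' is omitted. This case is the light bulb trick, used for the
same purpose in~\cite{HM}.
\end{example}

\begin{rem}\label{family:rem}
In~\cite{Pe,Ma1,HM} only spheres with underlying space $S^2$ are used, whereas we also cut
along two-sided projective planes. Our proofs cover both conventions. Fix a set of types
closed under passing to subgroups, and reserve the word ``sphere'' for those types. Then
Theorems~\ref{process:teo} and~\ref{efficient:teo} hold with the same proofs, apart from
the last sentence of the former, because new spheres arise only from
Lemma~\ref{surgery:lem}. If $X$ is locally orientable and the types are the subgroups of
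$SO(3)$, the surfaces $L_v$ have allowed types, so all our results hold.
\end{rem}

Under the hypotheses of~\cite{Pe} all spheres are light and separating.
Lemma~\ref{trivial:lem} below then shows that a complete system is efficient exactly when
no complementary component is a punctured ball, which is the condition used there.

In~\cite{Ma1,HM} one cuts along the \emph{incompressible} spheres, those for which no
compression along a plain disc separates the cone points, and one assumes that all
spindles are compressible. Under this assumption the heavy edges are those crossed by
teardrops, and incompressible is the same as light. Indeed, compressing a sphere produces a
teardrop through one of its cone points. Conversely, a teardrop can be made disjoint from
an incompressible sphere by surgeries along plain discs, and if the two met the same edge
then dragging the teardrop along that edge would give a compression. So the uniqueness of
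the pieces proved in those papers for orbifolds is a special case of ours.

\section{Surgery and heavy edges}\label{surgery:section}

This section contains the cut-and-paste tools and the proof of
Proposition~\ref{heavy:prop}. From now on $X$ is a compact $3$-orbifold.

\paragraph{Inessential spheres}
We begin with two consequences of (B2).

\begin{lemma}\label{handlebody:lem}
Handlebodies (in particular, balls) and trivial orbifolds are irreducible.
\end{lemma}

\begin{proof}
In a handlebody $V$, the fundamental group of an attaching disc is a local group of the
ball containing it, so it injects in the fundamental group of that ball. By the theory of
graphs of groups, the universal cover $M$ of $V$ then consists of ordinary $3$-balls joined
by ordinary $1$-handles in the pattern of a tree. So $M$ is a manifold with non-empty
boundary, and each compact subset of $M$ lies in an ordinary $3$-ball.

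A surface in $V$ is covered by its preimage in $M$, so it is not bad. If it is a sphere, a
component of the preimage is an ordinary $2$-sphere, which bounds a unique ordinary
$3$-ball $B\subset M$. For a deck transformation $g$, the sets $B$ and $gB$ are equal,
disjoint, or strictly nested. In the last case $B$ would contain infinitely many of its own
translates, contradicting proper discontinuity. So the sphere bounds the quotient of $B$ by
its finite stabilizer, which is a ball by (B2).

A trivial orbifold is a union of two balls, and by (B3) any surface can be moved into one
of them.
\end{proof}

\begin{lemma}\label{trivial:lem}
A sphere $\Sigma\subset X$ of type $\Gamma$ is inessential if and only if its two caps lie
in different components of $X_\Sigma$, one of which is $\triv\Gamma$. In this case the other
one is diffeomorphic to the component of $X$ containing $\Sigma$, so
$X_\Sigma\cong X\sqcup\triv\Gamma$.
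\end{lemma}

\begin{proof}
By (B1) we only need to show that the closure of the complement of a ball of type $\Gamma$
in $\triv\Gamma$ is a ball. The preimage of the given ball in $S^3$ is a single invariant
ordinary $3$-ball. The closure of its complement is another one, and (B2) applies.
\end{proof}

\paragraph{Surgery}
Let $F$ be a spherical or bad surface, and let $D$ be a two-sided disc meeting $F$
transversely in the curve $\partial D$ only. Let $D'\subset F$ be a disc bounded by
$\partial D$. Let $P$ be the union of a collar of $F$ on the side of $D$ and a product
neighbourhood $D\times[-1,1]$. The boundary of $P$ consists of $F$ and two surfaces
$$F_1\cong(F\setminus D')\cup D,\qquad F_2\cong D'\cup D.$$
We say that $F_1$ and $F_2$ arise by \emph{surgery} along $D$. If $D$ lies in a union of
disjoint surfaces transverse to $F$, then $F_1\cup F_2$ meets that union in one curve fewer
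than $F$ does.

\begin{lemma}\label{surgery:lem}
Let $\Sigma_1$ and $\Sigma_2$ arise from a sphere $\Sigma$ of type $\Gamma$ by surgery along
$D$. Suppose that $\Sigma_2$ is not bad, which is automatic if $\Sigma$ and $D$ are light.
Then:
\begin{enumerate}
\item $\Sigma_1$ is a sphere of type $\Gamma$, and $\Sigma_2$ is a sphere whose type is a
subgroup of $\Gamma$. They are light if $\Sigma$ and $D$ are.
\item Attaching balls to $P$ along $\Sigma_1$ and $\Sigma_2$ gives a ball $\widehat P$
bounded by $\Sigma$.
\item If $\Sigma$ is essential, then $\Sigma_1$ or $\Sigma_2$ is essential.
\end{enumerate}
\end{lemma}

\begin{proof}
The surfaces $\Sigma_i$ only meet edges met by $\Sigma\cup D$, and a light surface cannot be
bad. This proves the assertions on lightness. Since $\Sigma_2$ is not bad, $D$ and $D'$ have
the same order. So $\Sigma_1\cong\Sigma$, and $\Sigma_2$ is the double of $D'$, whose type is
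a local group of $\Sigma$. This proves (1).

Viewed from $\Sigma_1\cup\Sigma_2$, the orbifold $P$ is a collar with a handle
$D\times[-1,1]$ attached along $D\times\{\pm1\}$. So $\widehat P$ consists of two balls
$B_1$ and $B_2$ joined by this handle. By (B1) we can identify $B_2$ with $D\times[1,2]$,
the attaching disc being $D\times\{1\}$. Then $\widehat P$ is $B_1$ with $D\times[-1,2]$
attached along $D\times\{-1\}$, which is diffeomorphic to $B_1$. This proves (2).

Suppose that both $\Sigma_i$ bound balls. If one of these balls contains $P$, then $\Sigma$
is inessential by Lemma~\ref{handlebody:lem}. Otherwise the two balls lie outside $P$, and
their union with $P$ is a ball by (2). This proves (3).
\end{proof}

\paragraph{Dual bad surfaces}
We call a bad surface \emph{lean} if its apex is its only point on a heavy edge.

\begin{lemma}\label{disjoint:lem}
Let $\calT\subset X$ be a finite disjoint union of light spheres and lean bad surfaces, and
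let $e$ be a heavy edge. Then some bad surface with apex on $e$ is disjoint from $\calT$.
\end{lemma}

\begin{proof}
Among the bad surfaces with apex on $e$ and transverse to $\calT$, choose $F$ meeting
$\calT$ in the fewest curves. Let $p>q$ be its orders, and suppose that
$F\cap\calT\neq\emptyset$. By Lemma~\ref{curve:lem} there is an innermost disc
$D\subset\calT$ containing no apex of $\calT$. By the assumption on $\calT$, the disc $D$ is
light. Let $D'\subset F$ be a disc bounded by $\partial D$ and not containing the apex of
$F$, and perform surgery on $F$ along $D$.

The order of $D$ is at most that of $D'$. Otherwise $F_2$ would be bad with its apex on an
edge which meets $D$, and $D$ would not be light. So if $D'$ is plain then $D$ is plain, and
$F_1\cong F$. If $D'$ is not plain, it has order $q$ and its complement is a disc of order
$p$, so $F_1$ is the union of a disc of order $p$ and one of order at most $q$. In both cases
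$F_1$ is bad, has its apex on $e$, and meets $\calT$ in fewer curves. This is a contradiction.
\end{proof}

\begin{lemma}\label{dual:lem}
There are pairwise disjoint lean bad surfaces $F_e$, one for each heavy edge $e$ of $X$, such
that the apex of $F_e$ lies on $e$.
\end{lemma}

\begin{proof}
List the heavy edges by non-decreasing order, and suppose that the surfaces have been
constructed for the edges preceding $e$. By Lemma~\ref{disjoint:lem} there are bad surfaces
with apex on $e$ and disjoint from those already constructed. Among them choose $F$ with the
smallest lower order $q$. We claim that $F$ is lean.

If not, $q\geqslant2$ and the point $y\in F$ of order $q$ lies on a heavy edge $f$. The order
of $f$ is smaller than that of $e$, so $F_f$ has been constructed. Let $x$ be its apex and let
$q'<q$ be its lower order. The edge $f$ meets $F$ only at $y$, and by leanness it meets the
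earlier surfaces only at $x$. Take an arc $\alpha\subset f$ from $y$ to $x$, and join parallel
copies of $F$ and $F_f$ by a thin tube around $\alpha$. The resulting surface is disjoint from
the earlier ones. It is obtained from $F$ by replacing a disc of order $q$ around $y$ with a
disc of order $q'$. So it is bad, with apex on $e$ and lower order $q'$, contradicting the
choice of $F$.
\end{proof}

\begin{lemma}\label{nobad:lem}
Let $U\subset X$ be open and let $\calS\subset U$ be a system. If $U\setminus\calS$ contains no
bad surface, then neither does $U$.
\end{lemma}

\begin{proof}
Suppose that $F\subset U$ is bad. Among the systems $\calT\subset U$ transverse to $F$ and such
that $U\setminus\calT$ contains no bad surface, choose one meeting $F$ in the fewest curves. There
is at least one curve. Let $D\subset F$ be an innermost disc, with boundary on the member $\Sigma$
of $\calT$, and perform surgery on $\Sigma$ along $D$. The surface $\Sigma_2$ lies in
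$U\setminus\calT$, so it is not bad and Lemma~\ref{surgery:lem} applies. The system
$\calT'=(\calT\setminus\Sigma)\cup\Sigma_1\cup\Sigma_2$ meets $F$ in fewer curves, so
$U\setminus\calT'$ contains a bad surface. Regard this surface as lying in $U_{\calT'}$, and use
(B3) to move it off the ball $\widehat P$ and off the caps not contained in $\widehat P$. It then
lies in $U\setminus\calT$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{heavy:prop}]
By (B3), a bad surface in $X_\calS$ can be isotoped into $X\setminus\calS$, and its apex stays on
the same edge of $X_\calS$. Therefore:
\begin{itemize}
\item[($*$)] Each heavy edge of $X_\calS$ contains a point of $X\setminus\calS$ lying on a heavy
edge of $X$.
\end{itemize}
Suppose that $\calS$ is light. A heavy edge of $X$ misses $\calS$, so it is also an edge of
$X_\calS$, disjoint from the caps. It is heavy in $X_\calS$ by Lemma~\ref{disjoint:lem}. By ($*$)
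there are no other heavy edges in $X_\calS$, so the caps are light.

Conversely, suppose that the caps are light. Then the heavy edges of $X_\calS$ are edges of $X$,
and they are heavy in $X$ by ($*$). Let $H$ be the closure of their union. The open set
$U=X\setminus H$ contains $\calS$. There is no bad surface in $U\setminus\calS$, since its apex
would lie on $H$. By Lemma~\ref{nobad:lem} there is none in $U$. If $X$ had a heavy edge $f$ not
contained in $H$, the lean surface $F_f$ of Lemma~\ref{dual:lem} would lie in $U$. So $H$ contains
all the heavy edges of $X$, and $\calS$ is light.
\end{proof}

In particular, if $\calS$ is light, a subset of $X\setminus\calS$ is light in $X$ if and only if it
is light in $X_\calS$. We will use this without further mention.

\section{Existence of efficient splitting systems}\label{existence:section}

Every complete system contains an efficient one, so it is enough to find a complete system. We
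obtain it as a maximal system of normal spheres.

\paragraph{Normal systems}
Fix a simplicial triangulation of $|X|$ in which the closures of the singular strata are
subcomplexes (see~\cite{MP}), and let $t$ be the number of tetrahedra. To avoid confusion with the
edges of $X$, we speak of its $1$-simplices. Surfaces are taken in general position with respect to
the triangulation. A system is \emph{normal} if it meets each tetrahedron in the usual normal
triangles and squares.

A normal system cuts a tetrahedron into \emph{prisms}, each lying between two consecutive parallel
triangles or squares, and some other parts. Consider a component of $X$ cut along the system which
consists of prisms only. It is an interval bundle in which each fibre lies in one stratum of $X$. If
it is adjacent to two different members of the system, it is therefore an orbifold product
$\Sigma\times[0,1]$. We call the system \emph{sparse} if no component made of prisms is adjacent to
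two different members. The following count is the one used in~\cite{Ma1}.

\begin{lemma}\label{kneser:lem}
A sparse normal system has at most $10t$ members.
\end{lemma}

\begin{proof}
A tetrahedron contains at most five families of parallel triangles or squares. So at most ten of its
triangles and squares fail to have a prism on both sides. If there are more than $10t$ members, some
member $\Sigma$ is thus adjacent to prisms only. The prisms on a given side of $\Sigma$ are glued along
their lateral faces only to each other, so they fill a whole complementary component. By sparseness
this component is adjacent to no other member. The prisms adjacent to $\Sigma$ then fill a component of
$X$. This is absurd, because they contain no vertex of the triangulation.
\end{proof}

\paragraph{Normalization}
All the moves needed to normalize a sphere are surgeries along plain discs, including the moves near
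the mirrors.

\begin{prop}\label{normal:prop}
Let $\calN$ be a light normal system which is not complete. Then $X\setminus\calN$ contains a light
normal sphere which is essential in $X_\calN$.
\end{prop}

\begin{proof}
By (B3) there are light spheres in $X\setminus\calN$ which are essential in $X_\calN$. For such a
sphere, let $w$ be the number of its points on the $1$-skeleton, and let $k$ be the total number of
components of its intersections with the triangles of the triangulation. Choose $\Sigma$ minimizing
$(w,k)$ lexicographically. A plain disc is light. So by Lemma~\ref{surgery:lem}, surgery on $\Sigma$
along a plain disc disjoint from $\calN$ gives two light spheres, at least one of them essential in
$X_\calN$. Note also that $\Sigma$ does not lie in the interior of a tetrahedron.

\emph{Step 1: $\Sigma$ meets no triangle in a circle.} Otherwise take an innermost such circle in a
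triangle $\tau$. The region it bounds in $\tau$ misses $\calN$, because $\calN$ is normal. If $\tau$ is
not in a mirror, this region is a plain disc, and surgery along it gives two spheres with smaller
$(w,k)$. If $\tau$ is in a mirror, push the region slightly into the adjacent tetrahedron, keeping its
boundary on $\Sigma$, and perform surgery along the resulting plain disc. One of the new spheres bounds
a small ball along the mirror, and the other has smaller $(w,k)$. Both cases contradict minimality.

\emph{Step 2: $\Sigma$ meets each tetrahedron $\Delta$ in topological discs.} A component of
$\Sigma\cap\Delta$ is an orientable subsurface of $S^2$, $\matR P^2$, or $D^2$, so it is planar. The
system $\calN$ cuts $\Delta$ into topological $3$-balls. So if some component is not a disc, then
$\Sigma\cap\Delta$ has a compressing disc in the interior of $\Delta$ and disjoint from $\calN$. By
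planarity, the compressed component has boundary circles on both sides of the compressing curve. Hence
both spheres given by the surgery meet the $2$-skeleton. Both then have smaller $(w,k)$, a contradiction.

\emph{Step 3: no component of $\Sigma\cap\Delta$ meets a $1$-simplex $\epsilon$ twice.} Otherwise choose
two points of $\epsilon$, as close as possible, lying on one component $Q$ of
$(\Sigma\cup\calN)\cap\Delta$. Then $Q\subset\Sigma$, since $\calN$ is normal. Let
$\alpha\subset\epsilon$ be the arc between the two points. Any other component is a disc separating
$\Delta$, with both ends of $\alpha$ on the same side, so it meets $\alpha$ an even number of times. By
our choice, the interior of $\alpha$ thus misses $\Sigma\cup\calN$. So there is a topological disc
$E\subset\Delta$ bounded by $\alpha$ and an arc $\beta\subset Q$, such that
$E\cap\partial\Delta=\alpha$ and $E\cap(\Sigma\cup\calN)=\beta$.

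Let $R$ be a thin regular neighbourhood of $E$ in $X$ cut along $\Sigma$. Since $E$ collapses to $\alpha$
and $E\setminus\alpha$ is non-singular, $R$ is the ball $D_\epsilon\times\alpha$, where $D_\epsilon$ is a
small disc transverse to $\epsilon$. The boundary of $R$ consists of a neighbourhood of $\beta$ in
$\Sigma$ and of a copy of $\partial D_\epsilon\times\alpha$ slit along a line parallel to $\alpha$. If
$\partial D_\epsilon$ is a circle, this second part is one ordinary disc. If $\partial D_\epsilon$ is an
interval with mirror ends, it is a pair of plain sectors. In either case it misses the $1$-skeleton and
$\calN$.

Perform surgery along these one or two plain discs in turn. We get two or three light spheres, at least
one of them essential in $X_\calN$. One of them is parallel to $\partial R$, so it is inessential. The
others meet the $1$-skeleton in $w-2$ points altogether, again contradicting minimality.

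The three steps show that $\Sigma$ is normal.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{efficient:teo}]
The empty system is light, normal, and sparse. By Lemma~\ref{kneser:lem} there is such a system $\calN$
with the largest number of members. Suppose that it is not complete, and take $\Sigma$ as in
Proposition~\ref{normal:prop}. Then $\calN\cup\Sigma$ is not sparse while $\calN$ is, so $\Sigma$ and a
member of $\calN$ cobound a complementary component which is a product. The union of this product and a
cap is a ball in $X_\calN$ bounded by $\Sigma$, a contradiction.
\end{proof}

\section{Uniqueness of the splitting}\label{uniqueness:section}

We first connect any two complete systems by elementary moves. We then exhibit invariants of the moves,
and use them to conclude the proofs of Theorems~\ref{efficient:teo} and~\ref{process:teo}.

\paragraph{Moves on complete systems}
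Let $\calS$ be complete and let $\Sigma$ be a light sphere disjoint from it. Then $\Sigma$ is inessential
in $X_\calS$, so $\calS\cup\Sigma$ is complete by Lemmas~\ref{handlebody:lem} and~\ref{trivial:lem}.
Conversely, suppose that $\calS\cup\Sigma$ is complete and $\Sigma$ is inessential in $X_\calS$. Then
$\calS$ is complete by Lemma~\ref{trivial:lem}. We call \emph{move} the insertion or deletion of one
sphere, when both systems involved are complete.

\begin{prop}\label{moves:prop}
Any two complete systems are related by isotopy and moves.
\end{prop}

\begin{proof}
Make the systems $\calS$ and $\calS'$ transverse, and argue by induction on the number of curves in
$\calS\cap\calS'$. If there are none, both systems are related to $\calS\cup\calS'$ by insertions.
Otherwise let $D\subset\calS'$ be an innermost disc, with boundary on the member $\Sigma$ of $\calS$. Both
$\Sigma$ and $D$ are light, so surgery gives light spheres $\Sigma_1$ and $\Sigma_2$ disjoint from $\calS$,
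and we can insert them. Set $\calT=(\calS\setminus\Sigma)\cup\Sigma_1\cup\Sigma_2$. In $X_\calT$ the sphere
$\Sigma$ bounds the ball $\widehat P$ of Lemma~\ref{surgery:lem}, so we can now delete $\Sigma$. The
complete system $\calT$ meets $\calS'$ in fewer curves.
\end{proof}

\paragraph{Counting spheres and trivial pieces}
Let $\calS$ be complete and let $\Gamma$ be a type. We define a graph $G_\Gamma(\calS)$ with a node for each
piece, and a link for each member of $\calS$ of type $\Gamma$. The link joins the pieces which contain the two
caps, so it may be a loop. We denote:
\begin{itemize}
\item by $n_\Gamma(\calS)$ the number of members of $\calS$ of type $\Gamma$;
\item by $m_\Gamma(\calS)$ the number of pieces diffeomorphic to $\triv\Gamma$;
\item by $c_\Gamma(\calS)$ the number of connected components of $G_\Gamma(\calS)$ in which every node is
diffeomorphic to $\triv\Gamma$.
\end{itemize}

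\begin{prop}\label{invariants:prop}
The collection of non-trivial pieces, the numbers $m_\Gamma-n_\Gamma$, and the numbers $c_\Gamma$ are the same
for all complete systems in $X$. For an efficient system, $m_\Gamma=c_\Gamma$.
\end{prop}

\begin{proof}
By Proposition~\ref{moves:prop} it is enough to consider a move deleting a sphere, say of type $\Lambda$. By
Lemma~\ref{trivial:lem} this sphere joins two different pieces $A\cong\triv\Lambda$ and $B$, and the move
replaces them with one piece diffeomorphic to $B$. So the non-trivial pieces and the numbers
$m_\Gamma-n_\Gamma$ do not change. For $c_\Gamma$ there are three cases.
\begin{itemize}
\item $\Gamma=\Lambda$. The move contracts a link of $G_\Gamma$. The merged node is $\triv\Gamma$ if and only
if both $A$ and $B$ are, so $c_\Gamma$ does not change.
\item $\Gamma\neq\Lambda$ and $A$ contains no cap of type $\Gamma$. Then $A$ is an isolated node of $G_\Gamma$
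which is not counted by $c_\Gamma$, and the move simply removes it.
\item $\Gamma\neq\Lambda$ and $A$ contains a cap of type $\Gamma$. Then $\Gamma$ is conjugate to a proper
subgroup of $\Lambda$. Both $A$ and $B$ have a point with local group $\Lambda$, so neither is $\triv\Gamma$.
The components of $G_\Gamma$ affected by the move are therefore counted neither before nor after it.
\end{itemize}
If $\calS$ is efficient, Lemma~\ref{trivial:lem} shows that each link of $G_\Gamma(\calS)$ ending at a node
$\triv\Gamma$ is a loop, for otherwise it could be deleted. Each such node is then the only node of its
component, whence $m_\Gamma=c_\Gamma$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{efficient:teo}]
By Proposition~\ref{invariants:prop}, two efficient systems have the same non-trivial pieces, the same numbers
$m_\Gamma=c_\Gamma$, and hence also the same numbers $n_\Gamma$.
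\end{proof}

\paragraph{Finiteness of the splitting process}
We can now write $m_\Gamma(X)$ and $n_\Gamma(X)$ for the values taken on an efficient system, and
$n(X)=\sum_\Gamma n_\Gamma(X)$.

\begin{lemma}\label{step:lem}
Let $\Sigma\subset X$ be a light sphere of type $\Lambda$. In passing from $X$ to $X_\Sigma$, either
$n_\Lambda$ decreases by $1$ or $m_\Lambda$ increases by $1$, and all the other numbers $m_\Gamma$ and
$n_\Gamma$ are unchanged.
\end{lemma}

\begin{proof}
Choose a complete system $\calT$ in $X_\Sigma$, disjoint from the caps. Then $\calT\cup\Sigma$ is complete in
$X$ and has the same pieces. We compute the invariants of Proposition~\ref{invariants:prop} with these two
systems. For $\Gamma\neq\Lambda$ they agree. The number $m_\Lambda-n_\Lambda$ is larger by $1$ for $X_\Sigma$.
The graph $G_\Lambda(\calT)$ is $G_\Lambda(\calT\cup\Sigma)$ minus one link, so
$$m_\Lambda(X_\Sigma)-m_\Lambda(X)=c_\Lambda(\calT)-c_\Lambda(\calT\cup\Sigma)\in\{0,1\}.$$
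The two values give the two alternatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{process:teo}]
Suppose that the process gives an infinite sequence $Y_0=X,Y_1,Y_2,\ldots$, where
$Y_{i+1}=(Y_i)_{\Sigma_i}$. The space $|Y_i|/|\Sigma_i|$ is obtained from $|Y_{i+1}|$ by identifying two
points, and $H_1(|Y_i|;\matZ/2)$ surjects onto its first homology because $|\Sigma_i|$ is connected. So
$\dim H_1(|Y_i|;\matZ/2)$ never increases, and it decreases when $\Sigma_i$ is non-separating. Moreover the
$\Sigma_i$ have finitely many types, because the orders of their cone and corner points are orders of edges of
$X$. Among the types occurring infinitely often, let $\Gamma$ be one with the fewest elements. Using
Lemma~\ref{step:lem} and dropping the first terms, we can assume that:
\begin{itemize}
\item $n(Y_i)$ has a constant value $n$;
\item each $\Sigma_i$ separates its component, and its type has at least $|\Gamma|$ elements.
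\end{itemize}
By Lemma~\ref{step:lem} again, $m_\Gamma(Y_i)$ tends to infinity. At most $2n$ pieces of an efficient splitting
of $Y_i$ contain a cap, and the other pieces are components of $Y_i$. So the number of components of $Y_i$
diffeomorphic to $\triv\Gamma$ tends to infinity, and the cut along some $\Sigma_i$ creates such a component.
This component contains exactly one of the two caps of $\Sigma_i$. The type of that cap is a subgroup of
$\Gamma$ with at least $|\Gamma|$ elements, so it is $\Gamma$. By Lemma~\ref{trivial:lem}, $\Sigma_i$ is
inessential, a contradiction.

So the process stops. By (B3) we can assume that each $\Sigma_i$ misses the earlier caps. The $\Sigma_i$ then
form a system in $X$, which is light by Proposition~\ref{heavy:prop} and hence complete. It is obtained from an
efficient subsystem by insertions, and each insertion adds one trivial piece. The conclusion follows from
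Theorem~\ref{efficient:teo}.
\end{proof}

\section{Unsplittable non-irreducible 3-orbifolds}\label{double:section}

We are left to prove Theorem~\ref{double:teo}. An orbifold without bad surfaces is unsplittable if and only if
it is irreducible, so the theorem follows from the next two propositions.

\begin{prop}
A closed connected unsplittable $3$-orbifold $Y$ which contains a bad surface is an unbalanced double.
\end{prop}

\begin{proof}
Let $H$ be a connected component of the closure of the union of the heavy edges, and take the surfaces $F_e$ of
Lemma~\ref{dual:lem} for the edges $e\subset H$. The set $H$ is a finite graph whose nodes are vertices of $Y$,
or a circle without vertices. In the second case we choose a node on it, away from $F_e$.

Each $F_e$ meets $H$ in a single point, which lies on $e$. So we can choose a thin regular neighbourhood $V$ of
$H$ and disjoint product neighbourhoods $F_e\times[0,1]$ meeting $V$ in $D_e\times[0,1]$, where $D_e$ is a small
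disc around the apex of $F_e$. Then $V$ is a handlebody with core $H$, with handles $D_e\times[0,1]$ and with a
ball $B_v$ around each node $v$. The closure $D'_e$ of $F_e\setminus D_e$ is a disc of smaller order than $D_e$,
and it is light because $F_e$ is lean. Set
$$W=V\cup\bigcup_{e\subset H}\big(D'_e\times[0,1]\big).$$
The components of $\partial W$ are precisely the surfaces $L_v$ obtained from $\partial B_v$ by replacing each
attaching disc $D_e\times\{i\}$ with $D'_e\times\{i\}$.

Every heavy edge incident to $v$ lies in $H$, so it crosses $\partial B_v$ within the attaching discs. Hence
$L_v$ is light, and in particular it is not bad. Since $\chi(L_v)>\chi(\partial B_v)>0$, it is a light sphere, so
it bounds a ball $B'_v$ in $Y$. This ball cannot contain $W$, by Lemma~\ref{handlebody:lem}, because $W$ contains
bad surfaces. As $W$ is connected, $B'_v$ is a component of the closure of $Y\setminus W$. Therefore $Y$ is the
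union of $W$ and the balls $B'_v$. These balls and the handles $D'_e\times[0,1]$ form the handlebody $V'$ in the
definition of an unbalanced double, and $Y=V\cup V'$.
\end{proof}

\begin{prop}
An unbalanced double $Y=V\cup V'$ is unsplittable, and its core $H$ is the closure of the union of its heavy
edges.
\end{prop}

\begin{proof}
Suppose that the centre of a ball $B_v$ is not a vertex. Then $\partial B_v$ has two cone or corner points, of the
same order. Both lie in attaching discs, for otherwise $L_v$ would be bad. It follows that $H$ is a union of
closures of edges of $Y$. Each of these edges runs through a handle, so it contains the apex of a bad surface
$(D_e\cup D'_e)\times\{1/2\}$, and it is heavy.

The orbifold $V\setminus H$ is a product $\partial V\times[0,1)$, so $Y\setminus H$ is diffeomorphic to the interior
of $V'$. By Lemma~\ref{handlebody:lem}, it contains no bad surface and every sphere in it bounds a ball. If some
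heavy edge $f$ were not contained in $H$, the lean surface $F_f$ of Lemma~\ref{dual:lem} would lie in
$Y\setminus H$, which is impossible. So the heavy edges are exactly those in $H$. Finally, a light sphere lies in
$Y\setminus H$, so it is inessential.
\end{proof}

This completes the proof of Theorem~\ref{double:teo}, and with it that of Theorem~\ref{main:teo}.

\begin{rem}
The last proposition shows that every unbalanced double occurs as a piece, namely in its own splitting. It also
shows that the data defining the double can be read from $Y$. The handlebody $V$ is a regular neighbourhood of the
closure of the heavy edges. The image of $\pi_1(\partial D_e)$ in $\pi_1(Y\setminus H)=\pi_1(V')$ is
$\pi_1(D'_e)$, which has $q(e)$ elements for a cone and $2q(e)$ elements for a sector.
\end{rem}

\end{document}
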